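\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\idm}{\mathfrak m}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\parindent0mm
\parskip3pt

\title{Locally free Horrocks-Mumford sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann, Hochenegger and Witt use Weil decorations to attach reflexive rank two sheaves to a simple normal crossing divisor, and they obtain the Horrocks-Mumford bundle in this way. We prove that on $\PP^n$, $n\geq5$, every locally free sheaf of this kind splits, whatever the divisor and the decoration. The same holds on complete intersections and on Fano manifolds of Picard number one, in dimension at least five. For the coordinate simplex of $\PP^4$, the Horrocks-Mumford bundle is the only indecomposable bundle which occurs.
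\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth variety with a simple normal crossing divisor $D=\sum_{i\in V}D_i$, and choose a nonzero rational function $h_i$ on each component $D_i$. From these data, Altmann, Hochenegger and Witt construct a Weil decoration and thus a reflexive rank two sheaf $\HM(X,D,h)$, which they call a {\em Horrocks-Mumford sheaf} \cite[Section 6]{WHM}. Its local sections are the pairs $(f,g)$ of rational functions which have at most simple poles along $D$, have no other poles, and satisfy $f/g=h_i$ on $D_i$ whenever there is a pole along $D_i$. By \cite[Theorem 5.1]{WHM}, the coordinate simplex $\partial\PP^4=\sum_i\{x_i=0\}$ together with
\begin{equation}
\label{eq:HMh}
h_i=\frac{x_{i+1}x_{i-1}}{x_{i+2}x_{i-2}},\quad i\in\Z/5\Z,
\end{equation}
yields the Horrocks-Mumford bundle~\cite{HM}.

It is natural to ask whether other choices of $(D,h)$ give indecomposable bundles on $\PP^n$ for $n\geq4$. Hartshorne's conjecture~\cite{HartCI} predicts that there are none for $n\geq7$. The sequel~\cite{WHMtoric} describes the toric Horrocks-Mumford sheaves by modules over the Cox ring, and tests local freeness and indecomposability in examples by computer. We settle the question for all $(D,h)$ if $n\geq5$, and for the coordinate simplex with arbitrary $h$ if $n=4$.

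The first result is not confined to projective space. Consider smooth projective varieties $X$ of dimension $n$ with an ample line bundle $\CO(1)$ such that
\begin{equation}
\label{eq:P}
\Pic X=\Z\cdot\CO(1)\quad\text{and}\quad H^i(X,\CO(j))=0\text{ for }0<i<n,\ j\in\Z.\tag{P}
\end{equation}
Examples are the smooth complete intersections of dimension at least three and the Fano manifolds of Picard number one. A sheaf {\em splits} if it is a direct sum of sheaves $\CO(j)$.

\medskip

{\bf Theorem A (see~\ref{thm:Split} and~\ref{coro:Reflexive}).}
{\em Let $X$ satisfy~\eqref{eq:P} and $\dim X\geq5$.

{\rm(i)} Let $\Phi\colon\CF\to\CE$ be a morphism of rank two vector bundles on $X$. If the divisor of $\det\Phi$ is nonzero and has simple normal crossings, then $\CE$ and $\CF$ split.

{\rm(ii)} Every sheaf $\HM(X,D,h)$ which is locally free outside a closed subset of codimension at least six splits.}

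\medskip

The bounds five and six are optimal, as the Horrocks-Mumford bundle and the cones over it show (Example~\ref{exam:Cone}). In dimension four we prove a converse to \cite[Theorem 5.1]{WHM}. A constant change of basis for the pairs $(f,g)$ applies one M\"obius transformation to all the $h_i$, and does not change the isomorphism class of the sheaf.

\medskip

{\bf Theorem B (see~\ref{thm:P4}).}
{\em Let $D\leq\partial\PP^4$, and let $h$ be arbitrary. Then $\HM(\PP^4,D,h)$ is an indecomposable vector bundle if and only if $D=\partial\PP^4$ and $h$ is given by~\eqref{eq:HMh}, up to a common M\"obius transformation and up to permuting and rescaling the coordinates.}

\medskip

In particular, this covers the toric sheaves $\HM(\PP^n,u)$ of~\cite{WHM,WHMtoric}. Here $D=\partial\PP^n$ and $h_i=\prod_jx_j^{u_{ij}}$, where $u$ is an integer matrix with zero diagonal and zero row sums.

\medskip

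{\bf Corollary C (see~\ref{coro:Toric}).}
{\em For $n\geq4$, the sheaf $\HM(\PP^n,u)$ is an indecomposable vector bundle if and only if $n=4$ and $u$ is one of the twelve matrices which arise from~\eqref{eq:HMh} by permuting the coordinates.}

\medskip

{\bf Remark.} Two questions remain open. First, we do not classify the locally free Horrocks-Mumford sheaves on $\PP^4$ for divisors other than those in Theorem B. Second, Theorem A does not imply Hartshorne's conjecture. Two general sections of a high twist of $\CE$ have common zeros in codimension four, and there their degeneracy divisor does not have normal crossings.

\medskip

Constructing bundles from a divisor is a classical idea. Up to a twist, every vector bundle is an elementary transformation of a trivial bundle along some divisor~\cite{Abe}. Sasakura built reflexive sheaves with a prescribed reducible degeneracy divisor and recovered the Horrocks-Mumford bundle among them~\cite{Sas}. A series of such sheaves on $\PP^{p-1}$, attached to the quadratic residues modulo a prime $p\equiv1\bmod4$, is studied in~\cite{SEK,AST}. Sumihiro derived cohomological splitting criteria from the determinantal varieties of a rank two bundle~\cite{Sum}. Decker and Schreyer characterised the Horrocks-Mumford bundle by stability and its Chern classes~\cite{DS}; Theorem B assumes neither. Our proofs do not use these results.

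The strategy is to find an intersection of components of $D$, of dimension at least two, on which $\CE$ splits. On each $D_i$, the image of $\Phi$ determines a section $v_i$ of a twist of $\CE$. Expanding $\det\Phi$ along $D_i\cap D_j$ shows that, for a section of minimal degree, the zero scheme is a union of pieces defined by monomials and binomials in the equations of the $D_i$ (Sections~\ref{sec:Morph} and~\ref{sec:Min}). It can be nonreduced only in dimension four. The reduced case leads to a splitting (Section~\ref{sec:Split}), and the nonreduced case leads to the pentagon in~\eqref{eq:HMh} (Section~\ref{sec:P4}).

\medskip

{\em Conventions.} The ground field $\kk$ is algebraically closed of characteristic zero. A simple normal crossing divisor is reduced, and its components are smooth and meet transversally. Points are scheme-theoretic points. A {\em form of degree $j$} on a subscheme of $X$ is a section of $\CO(j)$, and $\doteq$ denotes equality up to a factor in $\kk^*$. For a section $y$ of a vector bundle, $Z(y)$ is its zero scheme and $\CI(y)$ the ideal of $Z(y)$. We call $y$ {\em primitive} if it does not vanish along a divisor.

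\section{Morphisms with normal crossing determinant}
\label{sec:Morph}
Let $D\neq0$. In this section and the next we treat two situations together:
\begin{itemize}
\item[(I)] $X$ satisfies~\eqref{eq:P} and $n=\dim X\geq5$;
\item[(II)] $X=\PP^4$ and the $D_i$ are coordinate hyperplanes.
\end{itemize}

\subsection{Strata and splitting}
Write $D_i=Z(x_i)$ for a form $x_i$ of degree $e_i>0$. For $I\subseteq V$ we put
\[
D_I=\bigcap_{i\in I}D_i,\qquad x_I=\prod_{i\in I}x_i,\qquad\hat x_I=x_{V\setminus I},\qquad e(I)=\sum_{i\in I}e_i,
\]
and we abbreviate $D_{\{i,j\}}$ to $D_{ij}$, and so on. A {\em monomial} is a product of the $x_i$ times a nonzero constant.

The {\em stratum} $D_I$ is smooth of codimension $|I|$. By ampleness it is nonempty for $|I|\leq n$ and irreducible for $|I|<n$. It inherits the vanishing of intermediate cohomology in~\eqref{eq:P}. The Grothendieck-Lefschetz theorem says that restriction to a smooth ample divisor of dimension at least three is an isomorphism on Picard groups \cite[Chapter IV]{HartAmple}. Hence $\Pic D_I=\Z\cdot\CO(1)$ for $|I|\leq2$, in both situations.

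The following lemma is Horrocks' restriction argument, cf.\ \cite[I.2.3.2]{OSS}.

\begin{lemma}
\label{lem:Horrocks}
Let $\CE$ be a reflexive rank two sheaf on $X$. Let $X=Y_0\supset\ldots\supset Y_r=Y$ be smooth varieties with $\dim Y\geq2$, each cut out of the preceding one by a form, such that all $\CE|_{Y_i}$ are reflexive. If $\CE|_Y$ splits, then so does $\CE$. This applies in particular if $\CE$ is locally free and a twist of $\CE|_Y$ has a section without zeros.
\end{lemma}

\begin{proof}
It suffices to treat one step, say $Y=Z(x)$ with $\deg x=e$. As $H^1(\CE|_Y(j))=0$ for all $j$, multiplication by $x$ maps $H^1(\CE(j-e))$ onto $H^1(\CE(j))$. These groups vanish for $j\ll0$ by reflexivity, and hence for all $j$. So the splitting of $\CE|_Y$ lifts to a morphism $\CO(a)\oplus\CO(b)\to\CE$. This is an isomorphism near the ample divisor $Y$, hence outside a finite set, and hence everywhere by reflexivity.

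Finally, a section without zeros exhibits $\CE|_Y$ as an extension of two sheaves $\CO_Y(j)$, and such an extension splits.
\end{proof}

The next lemma links Horrocks-Mumford sheaves with morphisms.

\begin{lemma}
\label{lem:Incl}
The determinant of the inclusion $\Phi\colon\CO^2\to\HM(X,D,h)$ has divisor $D$. At the generic point of $D_i$, the kernel of $\Phi|_{D_i}$ is spanned by $(h_i,1)$.
\end{lemma}

\begin{proof}
The inclusion is an isomorphism off $D$. At the generic point of $D_i$, the sheaf has the basis $(1,0)$, $(\tilde h_i,1)/z$, where $\tilde h_i$ lifts $h_i$ and $z$ is a local equation of $D_i$.
\end{proof}

\subsection{One component}
From now on, $\Phi\colon\CF\to\CE$ is a morphism of rank two bundles with $\det\Phi=x_V$. We view $\Phi$ as a section of $\CE\otimes\CF^\vee$. We write $[y,y']=y\wedge y'$, and we denote the polarisation of the determinant by $\langle\cdot,\cdot\rangle$, so that
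\[
\langle y\otimes z,\,y'\otimes z'\rangle=[y,y']\,[z,z'].
\]
In local computations we trivialise all bundles and extend sections from the strata to $X$. We also use local derivations $\partial_i$ with $\partial_ix_j=\delta_{ij}$, where $i$, $j$ run through the components containing the given point.

Suppose that a section $y$ of a rank two bundle of first Chern class $c$ vanishes on a codimension two complete intersection $Y=Z(f,g)$. Write $y=fy'+gy''$ locally. Then $[y',y'']|_Y$ is a well-defined form of degree $c-\deg f-\deg g$, the {\em Jacobian of $y$ along $Y$}. It is nonzero at a point if and only if $\CI(y)=(f,g)$ there.

Since $\det\Phi$ vanishes to first order along $D_i$, the restriction $\Phi|_{D_i}$ has generic rank one. The saturation of its image is a line bundle $\CO(-d_i)$. Therefore
\[
\Phi|_{D_i}=v_i\otimes w_i,\qquad v_i\in H^0(D_i,\CE(d_i))\text{ primitive},\quad w_i\in H^0(D_i,\CF^\vee(-d_i)).
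\]
The scheme $Z_i:=Z(v_i)\subseteq D_i$ is empty or a local complete intersection of codimension two.

Define a local section $q_i$ of $\CE|_{D_i}$ by requiring $[y,q_i]=\langle y\otimes w_i,\partial_i\Phi\rangle$ for all $y$. Differentiating $\det\Phi=x_V$ gives
\begin{equation}
\label{eq:One}
[v_i,q_i]=\hat x_i\quad\text{on }D_i,\qquad\text{and in particular}\qquad\hat x_i\in\CI(v_i)\,\CI(w_i).
\end{equation}

\subsection{Two components}
We call a pair $ij$ {\em null} if $\Phi|_{D_{ij}}=0$. In that case $w_i=x_jw'$ and $w_j=x_iw''$, because $v_i$ and $v_j$ are primitive. Locally we then have $\Phi=x_jv_i\otimes w'+x_iv_j\otimes w''+x_ix_jN$ for some matrix $N$. Taking determinants yields
\begin{equation}
\label{eq:Null}
[v_i,v_j]\,[w',w'']=\hat x_{ij}\quad\text{on }D_{ij}.
\end{equation}

If $ij$ is not null, then $v_i\otimes w_i=v_j\otimes w_j\neq0$ on $D_{ij}$. We write the ratio as
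\[
\psi_{ij}:=v_i/v_j=A_{ij}/A_{ji}
\]
with coprime forms $A_{ij}$, $A_{ji}$ on $D_{ij}$. Then there are regular sections $v_{ij}=v_{ji}$ and $w_{ij}=w_{ji}$ such that, on $D_{ij}$,
\begin{equation}
\label{eq:Factor}
v_i=A_{ij}v_{ij},\qquad v_j=A_{ji}v_{ij},\qquad w_i=A_{ji}w_{ij},\qquad w_j=A_{ij}w_{ij}.
\end{equation}
Note that $\deg A_{ij}-\deg A_{ji}=d_i-d_j$. For the rest of this section we abbreviate $A=A_{ij}$, $B=A_{ji}$, $v=v_{ij}$ and $w=w_{ij}$. Locally, on $D_i$ and $D_j$ respectively, we can write
\begin{equation}
\label{eq:Lifts}
v_i=Av+x_jv',\quad w_i=Bw+x_jw'\qquad\text{and}\qquad v_j=Bv+x_iv'',\quad w_j=Aw+x_iw''.
\end{equation}

\begin{lemma}
\label{lem:Two}
Locally on $D_{ij}$ there is a matrix $N$ such that
\begin{equation}
\label{eq:Two}
\hat x_{ij}=A^2\,[v,v'']\,[w',w]+AB\,\langle v\otimes w,N\rangle+B^2\,[v',v]\,[w,w''].
\end{equation}
In particular, $\hat x_{ij}\in(A,B)^2\,\CI(v)\,\CI(w)$.
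\end{lemma}

\begin{proof}
Extend $v_i$, $w_i$, $v_j$, $w_j$ to $X$ by the formulae~\eqref{eq:Lifts}. The matrix
\[
\Phi_0=v_i\otimes w_i+v_j\otimes w_j-AB\,v\otimes w
\]
agrees with $\Phi$ on $D_i$ and on $D_j$, so $\Phi=\Phi_0+x_ix_jN$. Modulo $x_ix_j\cdot(x_i,x_j)$ we find
\begin{align*}
\det\Phi_0&=[v_i,v_j][w_i,w_j]-AB[v_i,v][w_i,w]-AB[v_j,v][w_j,w]\\
&\equiv x_ix_j\big(A^2[v,v''][w',w]+B^2[v',v][w,w'']\big)
\end{align*}
and $\det\Phi\equiv\det\Phi_0+x_ix_jAB\langle v\otimes w,N\rangle$. Now divide by $x_ix_j$.
\end{proof}

The square of $(A,B)$ in this lemma forces the base locus $W_{ij}:=Z(A,B)\subseteq D_{ij}$ of $\psi_{ij}$ to be very special.

\begin{proposition}
\label{prop:Base}
Suppose that $a=\deg A$ and $b=\deg B$ satisfy $1\leq a\leq b$.

{\rm(i)} The scheme $W_{ij}$ is a nonempty reduced union of strata $D_{ijkl}$. At their generic points, $A$ and $B$ are regular parameters of $D_{ij}$, and neither $v$ nor $w$ vanishes. The divisor $Z(A)$ is reduced.

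{\rm(ii)} In situation {\rm(II)} we have $a=1$.

{\rm(iii)} In situation {\rm(I)}, either $A$ is a monomial, or $a=b$ and there are disjoint nonempty sets $K,L\subseteq V\setminus\{i,j\}$ such that $A,B$ is a basis of $\kk x_K\oplus\kk x_L$.
\end{proposition}

\begin{proof}
(i) Let $p$ be a generic point of $W_{ij}$, so that the local ring of $D_{ij}$ at $p$ has dimension two. By Lemma~\ref{lem:Two} we have $\hat x_{ij}\in\idm_p^2$. Hence $p$ lies on exactly two further components $D_k$ and $D_l$, and
\[
x_kx_l\in(A,B)^2\,\CI(v)\,\CI(w).
\]
Modulo $\idm_p^3$, this shows that $v$ and $w$ do not vanish at $p$, and that $A$ and $B$ have independent linear parts. So the complete intersection $W_{ij}$ is generically reduced, and therefore reduced. Every component of $Z(A)$ meets $Z(B)$ and thus contains such a point $p$. Hence $Z(A)$ is reduced.

(ii) The plane $D_{ij}$ contains at most three points $D_{ijkl}$, so $ab\leq3$.

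(iii) Let $G$ be the graph formed by the edges $kl$ with $D_{ijkl}\subseteq W_{ij}$, and let $G_k$ be the set of neighbours of a vertex $k$. The strata $D_{ijklr}$ are nonempty because $n\geq5$. At their generic points, $W_{ij}$ is a union of coordinate axes in a regular local ring of dimension three. The union of all three axes is not a complete intersection. Hence $G$ has no triangles, and if $kl$ is an edge, then the ideal $(A,B)$ at such a point is $(x_k,x_l)$, $(x_k,x_lx_r)$ or $(x_kx_r,x_l)$. It follows that the Jacobian of $(A,B)$ along $D_{ijkl}$ is a nonzero constant times $x_{G_k\setminus l}\,x_{G_l\setminus k}$. Comparing degrees gives
\begin{equation}
\label{eq:Adj}
e(G_k)+e(G_l)=a+b\quad\text{for every edge }kl.
\end{equation}
Moreover, $x_{G_k}$ divides both $A$ and $B$ on $D_{ijk}$, and these two restrictions are not both zero.

{\em Case 1:} $a<b$. By~\eqref{eq:Adj}, every edge has an end $k$ with $e(G_k)>a$, and then $x_k$ divides $A$. Write $A=x_LA_0$, where $L$ is the set of all $k$ with $x_k\mid A$. If $A_0$ were not constant, then $Z(A_0,B)$ would contain a component of $W_{ij}$. Along it $A$ would vanish twice, contrary to (i). So $A$ is a monomial.

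{\em Case 2:} $a=b$. Here $e(G_k)\leq a$ for every vertex, and equality holds by~\eqref{eq:Adj}. Computing the degree of $W_{ij}$ gives $\sum_{kl}e_ke_l=a^2$, where the sum is over the edges. Equivalently, $\sum_ke_k\,e(G_k)=2a^2$, so the vertices have total weight $\sum_ke_k=2a$.

Fix an edge $kl$ and put $K=G_l$ and $L=G_k$. As there are no triangles, these sets are disjoint and neither contains an edge. Both have weight $a$, so they cover all vertices. Since every vertex has neighbours of total weight $a$, the graph $G$ is complete bipartite on $K$ and $L$. Thus $x_K$ and $x_L$ are forms of degree $a$ vanishing on $W_{ij}$. By the Koszul complex, the space of such forms is spanned by $A$ and $B$.
\end{proof}

\begin{definition}
If $A$ in Proposition~\ref{prop:Base}\,(iii) is not a monomial, then $A\doteq x_K+cx_L$ with $c\in\kk^*$. We then call $A$ a {\em binomial} with {\em sides} $K$ and $L$, and we put $P_{ij}=K\cup L$. We always extend a binomial to $X$ by the same expression.
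\end{definition}

The sides are determined by $W_{ij}=Z(x_K,x_L)$. On a stratum $D_I$ of positive dimension with $I\cap P_{ij}=\varnothing$, the forms $x_K$ and $x_L$ have different divisors. Hence, for $I\supseteq\{i,j\}$ with $\dim D_I\geq1$,
\begin{equation}
\label{eq:Binomial}
\text{the binomial $A$ vanishes on $D_I$}\iff\text{$I$ meets both sides.}
\end{equation}

\section{Components of minimal degree}
\label{sec:Min}
Let $S\subseteq V$ be the set of those $s$ for which $d_s$ is minimal. For $s\in S$ and a non-null pair $st$ we have $\deg A_{st}\leq\deg A_{ts}$. So Proposition~\ref{prop:Base} applies whenever $A_{st}$ is not constant.

\subsection{The zero scheme}
For $t\neq s$ write $v_s|_{D_{st}}=\beta_{st}\bar v_{st}$, where $\beta_{st}$ is a form and $\bar v_{st}$ is primitive.

\begin{lemma}
\label{lem:Comp}
Let $s\in S$. The form $\beta_{st}$ has a reduced divisor. It is a monomial if $st$ is null, and it is $A_{st}$ times a monomial otherwise. Every component of $Z_s$ is a component of some $Z(\beta_{st})\subseteq D_{st}$. If it is not a stratum, then $Z_s$ is generically reduced along it.
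\end{lemma}

\begin{proof}
If $st$ is null, then $\beta_{st}$ divides $\hat x_{st}$ by~\eqref{eq:Null}. Otherwise $\beta_{st}=A_{st}\gamma$, where $\gamma$ divides $v_{st}$, and therefore divides $\hat x_{st}$ by Lemma~\ref{lem:Two}. By Proposition~\ref{prop:Base}\,(i), the divisor $Z(A_{st})$ is reduced, and each of its components contains a point where $v_{st}\neq0$. This proves the claims on $\beta_{st}$.

By~\eqref{eq:One}, every component of $Z_s$ lies in some $D_{st}$, and so it is a component of $Z(\beta_{st})$. If it lies on no further component of $D$, then~\eqref{eq:One} gives $x_t\in\CI(v_s)$ at its generic point. Hence $\CI(v_s)=(x_t,\beta_{st})$ there.
\end{proof}

Now let $\Sigma=D_{stl}$ be contained in $Z_s$. Since $\beta_{st}$ and $\beta_{sl}$ are reduced, both $\partial_lv_s$ and $\partial_tv_s$ are nonzero on $\Sigma$. We call $\Sigma$ {\em simple} if they are generically independent, that is, if $Z_s$ is generically reduced along $\Sigma$. Otherwise we call $\Sigma$ {\em double}.

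At the generic point of a double stratum, the linear part of $v_s$ is a nonzero vector times a linear form $\xi x_t+\xi'x_l$ with $\xi\xi'\neq0$. As $x_tx_l\in\CI(v_s)$ by~\eqref{eq:One}, the multiplicity of $Z_s$ along $\Sigma$ is exactly two.

\subsection{Double strata}

\begin{proposition}
\label{prop:Double}
Let $s\in S$, and let $\Sigma=D_{stl}\subseteq Z_s$ be double.

{\rm(i)} None of the pairs $st$, $sl$, $tl$ is null, and we have $x_l\mid A_{st}$, $x_t\mid A_{sl}$ and $x_s\mid w_{tl}$.

{\rm(ii)} There are disjoint nonempty sets $K,K'\subseteq V\setminus\{s,t,l\}$ with $A_{ts}|_\Sigma\doteq x_K$ and $A_{ls}|_\Sigma\doteq x_{K'}$.

{\rm(iii)} The dimension of $X$ is four.
\end{proposition}

\begin{proof}
Put $q=q_s$, so that $[v_s,q]=x_tx_l\,\hat x_{stl}$ by~\eqref{eq:One}.

{\bf Step 1:} We prove (i). If $q$ vanished on $\Sigma$, then the quadratic part of $[v_s,q]$ along $\Sigma$ would be divisible by $\xi x_t+\xi'x_l$. This form does not divide $x_tx_l$, so $q|_\Sigma\neq0$. By the definition of $q$, both $w_s$ and $\partial_s\Phi$ are nonzero on $\Sigma$. Hence none of the three pairs is null.

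Suppose that $x_l\nmid A_{st}$. Then $v_{st}$ vanishes on $\Sigma$, and so does $v_t$. Thus $\partial_s\Phi=\partial_sv_t\otimes w_t$ on $\Sigma$. Since $w_s$ and $w_t$ are both multiples of $w_{st}$, this gives $q|_\Sigma=0$, a contradiction. Therefore $x_l\mid A_{st}$, and $w_t$ vanishes on $\Sigma$. The same holds with $t$ and $l$ exchanged, and we obtain
\begin{equation}
\label{eq:dPhi}
0\neq\partial_s\Phi=v_t\otimes\partial_sw_t=v_l\otimes\partial_sw_l\quad\text{on }\Sigma.
\end{equation}
In particular, $v_t=A_{tl}v_{tl}$ and $v_l=A_{lt}v_{tl}$ are nonzero on $\Sigma$. On the other hand, $\Phi|_{D_{tl}}=A_{tl}A_{lt}v_{tl}\otimes w_{tl}$ vanishes there. So $x_s\mid w_{tl}$.

{\bf Step 2:} We derive a relation in the factorial ring $\CO_{\Sigma,p}$, for any point $p\in\Sigma$. Write $A_{st}=x_l\alpha$ and $A_{sl}=x_t\alpha'$. On $\Sigma$ we have $\partial_lv_s=\alpha v_{st}$ and $\partial_tv_s=\alpha'v_{sl}$, and these are nonzero and proportional. So
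\[
v_{st}=\sigma v\quad\text{and}\quad v_{sl}=\sigma'v\quad\text{on }\Sigma
\]
for a vector $v$ with coprime entries. By~\eqref{eq:Factor} and~\eqref{eq:dPhi} we get $\partial_s\Phi=v\otimes\omega$, where
\begin{equation}
\label{eq:Omega}
\omega=A_{ts}\,\sigma\,\partial_sw_t=A_{ls}\,\sigma'\,\partial_sw_l.
\end{equation}
Consequently $q=\mu v$ on $\Sigma$, with $\mu=[w_s,\omega]$.

On $D_s$ we can write $v_s=x_l\alpha v_{st}+x_t\alpha'v_{sl}+x_tx_ly$ for some $y$. As $[v_s,q]$ vanishes on $D_{st}$ and on $D_{sl}$, we have $[v_{st},q]=x_tc$ and $[v_{sl},q]=x_lc'$ for some functions $c$, $c'$. Hence
\[
\hat x_{stl}=\alpha c+\alpha'c'+[y,q].
\]
Applying $\partial_t$ to the equations for $c$ and $c'$ and restricting to $\Sigma$ gives
\[
c=\mu[\partial_tv_{st},v]+\sigma[v,\partial_tq]\quad\text{and}\quad0=\mu[\partial_tv_{sl},v]+\sigma'[v,\partial_tq].
\]
So $\sigma'c\in\mu\cdot(\sigma,\sigma')$, and by symmetry $\sigma c'\in\mu\cdot(\sigma,\sigma')$. Since also $[y,q]\in(\mu)$, we conclude that $\sigma\sigma'\hat x_{stl}\in\mu\cdot(\sigma,\sigma')^2$. Let $\tau$ and $\tau'$ arise from $\sigma$ and $\sigma'$ by cancelling their greatest common divisor. Then
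\begin{equation}
\label{eq:Three}
\tau\tau'\,\hat x_{stl}\in[w_s,\omega]\cdot(\tau,\tau')^2\quad\text{in }\CO_{\Sigma,p}.
\end{equation}

{\bf Step 3:} We prove (ii) and (iii). The form $A_{ts}$ has positive degree and is coprime to $x_l$, and $Z(x_l,A_{ts})\subseteq W_{st}$. By Proposition~\ref{prop:Base}\,(i) we get $A_{ts}|_\Sigma\doteq x_K$ for a nonempty set $K$. Likewise $A_{ls}|_\Sigma\doteq x_{K'}$. By~\eqref{eq:Factor} and~\eqref{eq:Omega}, each of these two forms divides both $w_s$ and $\omega$ on $\Sigma$.

Let $k\in K$ and $p\in\Sigma\cap D_k$. Then $x_k^2$ divides $[w_s,\omega]$, so $x_k\mid\tau\tau'$ by~\eqref{eq:Three}. But $x_k\nmid\sigma$, because $v_{st}$ does not vanish at the generic point of $D_{stlk}\subseteq W_{st}$. Hence $x_k\mid\tau'$. In the same way, $x_{k'}\mid\tau$ for $k'\in K'$ and $p\in\Sigma\cap D_{k'}$. As $\tau$ and $\tau'$ are coprime, $K$ and $K'$ are disjoint.

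If $n\geq5$, we can take for $p$ a generic point of $D_{stlkk'}$. Then $\tau,\tau'\in\idm_p$. Moreover, $x_kx_{k'}$ divides $w_s$, and $\tau\tau'$ divides $\omega$. Cancelling $\tau\tau'$ in~\eqref{eq:Three} gives $\hat x_{stl}\in\idm_p^4$. This is absurd, since $\hat x_{stl}$ is a unit times $x_kx_{k'}$ at $p$.
\end{proof}

\section{The splitting theorem}
\label{sec:Split}

\begin{theorem}
\label{thm:Split}
In situation {\rm(I)}, the bundles $\CE$ and $\CF$ split.
\end{theorem}

Passing to the dual morphism exchanges the roles of $\CE$ and $\CF$, so it suffices to treat $\CE$. In the next three subsections we assume that {\em $\CE$ does not split}, and we derive a contradiction.

For $s\in S$, the scheme $Z_s$ is nonempty by Lemma~\ref{lem:Horrocks}. It is generically reduced by Lemma~\ref{lem:Comp} and Proposition~\ref{prop:Double}. Being a local complete intersection, it is reduced.

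\subsection{Simple strata}
Let $s\in S$, and suppose that $A=A_{st}$ is a binomial. Put
\[
Y_{st}=Z(x_t,A)\subseteq Z_s,
\]
and let $\pi_{st}=[v',v]$ be the Jacobian of $v_s=Av+x_tv'$ along $Y_{st}$, in the notation of~\eqref{eq:Lifts}. Since $Z_s$ and $Y_{st}$ are reduced, the zeros of $\pi_{st}$ are exactly the points of $Y_{st}$ which lie on a component of $Z_s$ not contained in $Y_{st}$.

On $Y_{st}$, both $x_K$ and $x_L$ are nonzero constant multiples of $B=A_{ts}$, which is not a zero divisor. So we can cancel $B^2$ in~\eqref{eq:Two} and obtain
\begin{equation}
\label{eq:Pi}
\hat x_{st}/(x_Kx_L)\doteq\pi_{st}\cdot[w,w'']\quad\text{on }Y_{st}.
\end{equation}
In particular, $Z_s=Y_{st}$ near the generic points of $W_{st}$.

\begin{proposition}
\label{prop:Simple}
For $s\in S$, the scheme $Z_s$ contains no stratum $D_{stl}$.
\end{proposition}

\begin{proof}
Suppose that $\Sigma=D_{stl}\subseteq Z_s$. This stratum is simple. We claim that at every point $p$ of codimension one in $\Sigma$,
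\begin{equation}
\label{eq:Claim}
\CI(v_s)=(x_tf,\,x_lg)\quad\text{for suitable }f,\,g.
\end{equation}

{\em Case 1:} $p$ lies on no further component of $D$. The linear part of $[v_s,q_s]$ along $\Sigma$ is zero, and $\Sigma$ is simple. So $q_s$ vanishes on $\Sigma$, and $x_tx_l\in\CI(v_s)\cdot(x_t,x_l)$ at $p$. Hence $\partial_tv_s$ and $\partial_lv_s$ do not both vanish at $p$.

By symmetry we may assume that $\partial_tv_s=(\beta_{sl}/x_t)\bar v_{sl}$ is nonzero at $p$. Then $\Sigma$ is the only component of $Z_s$ through $p$ which lies in $D_l$. So $Z_s\subseteq D_t$ near $p$. As $Z_s$ is reduced, $\CI(v_s)=(x_t,\beta_{st})$, and $x_l$ divides $\beta_{st}$.

{\em Case 2:} $p$ is the generic point of a stratum $D_{stlj}$. Suppose that a component of $Z_s$ through $p$ is not a stratum. Then it lies in $Y_{sr}$ for some $r\in\{t,l,j\}$ such that $A_{sr}$ is a binomial. By~\eqref{eq:Binomial}, $p$ is a generic point of $W_{sr}$, so $Z_s=Y_{sr}$ near $p$. This is impossible, because $\Sigma\not\subseteq Y_{sr}$.

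Thus $Z_s$ is a reduced union of coordinate axes at $p$. It contains $\Sigma$ and is a complete intersection. So its ideal is $(x_t,x_l)$, $(x_tx_j,x_l)$ or $(x_t,x_lx_j)$, which proves~\eqref{eq:Claim}.

By~\eqref{eq:Claim} we have $v_s=x_tf\,y+x_lg\,y'$ for a frame $y,y'$ at $p$. Then $\bar v_{st}$ and $\bar v_{sl}$ are unit multiples of $y'$ and $y$. So the form $[\bar v_{st},\bar v_{sl}]$ on $\Sigma$ has no zeros in codimension one, and hence no zeros at all. It follows that $\CE|_\Sigma$ splits. Since $\dim\Sigma\geq2$, this contradicts Lemma~\ref{lem:Horrocks}.
\end{proof}

\subsection{Binomials}
By Proposition~\ref{prop:Simple}, no $\beta_{st}$ with $s\in S$ has a factor $x_l$. So each $\beta_{st}$ is either a constant or a binomial $A_{st}$, and in the second case $v_{st}$ is primitive. Let $J_s$ be the set of those $t$ for which the second case occurs. Then
\[
Z_s=\bigcup_{t\in J_s}Y_{st}\quad\text{and}\quad J_s\neq\varnothing.
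\]
If $t\in J_s$, then $\deg A_{ts}=\deg A_{st}$. Hence $t\in S$ and $s\in J_t$, and $A_{ts}$ is a binomial with the same sides $K$, $L$. The restriction of $\psi_{st}$ to a stratum $D_{stj}$ therefore behaves as follows.
\begin{itemize}
\item[(a)] For $j\in P_{st}$ it is a nonzero constant. This constant takes one value for all $j\in K$, and a different value for all $j\in L$.
\item[(b)] For $j\notin P_{st}$ it is not constant. Its indeterminacy locus is the union of the nonempty strata $D_{stjkl}$ with $k\in K$ and $l\in L$.
\end{itemize}

We call distinct elements $s,k\in S$ {\em twins}, and write $s\sim k$, if $sk$ is not null and $\psi_{sk}$ is constant. For a non-null pair in $S$, this is equivalent to $k\notin J_s$. Below we use freely that, for $s\in S$, the section $v_s$ is nonzero on every stratum $D_{stj}$, so that ratios of these sections can be compared there.

\begin{lemma}
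\label{lem:Twins}
Let $s\in S$ and $t\in J_s$, and let $K$, $L$ be the sides of $P_{st}$.

{\rm(i)} The set $P_{st}$ consists precisely of the common twins of $s$ and $t$.

{\rm(ii)} If $k\in K$ and $l\in L$, then $l\in J_k$, and $s$ and $t$ lie on opposite sides of $P_{kl}$.
\end{lemma}

\begin{proof}
(i) If $j$ is a twin of $s$ and of $t$, then $\psi_{st}=\psi_{sj}\psi_{jt}$ is constant on $D_{stj}$. So $j\in P_{st}$ by (b).

Conversely, let $k\in K$ and $l\in L$, and put $C=D_{stkl}$. This stratum has positive dimension. In the notation of~\eqref{eq:Lifts} we have $w_s=Bw+x_tw'$, and $B\doteq x_L$ on $D_{sk}$. Hence the Jacobian of $w_s|_{D_{sk}}$ along $C=Z(x_t,x_l)$ is a nonzero constant times
\[
\Delta=x_{L\setminus l}\,[w',w].
\]
Restricting~\eqref{eq:Two} to $Z(B)$ shows, as for~\eqref{eq:Pi}, that $[w',w]$ divides $\hat x_{st}/(x_Kx_L)$ on $C$. So $\Delta$ is nonzero and has a reduced divisor. In particular, $w_s$ is nonzero on $D_{skl}$, and neither $sk$ nor $kl$ is null.

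Now $w_s=A_{ks}w_{sk}$ on $D_{sk}$. If $A_{ks}$ vanished on $C$, then $\partial_tw_s$ and $\partial_lw_s$ would both be multiples of $w_{sk}$ on $C$, and $\Delta$ would be zero. So $w_{sk}$ vanishes on $C$, and $A_{ks}^2$ divides $\Delta$. Hence $A_{ks}$ has no zeros on $C$ and is constant. Since $\deg A_{sk}\leq\deg A_{ks}$, the form $A_{sk}$ is constant too. Thus $k\in S$ and $k\sim s$. The same argument applies with $s$, $t$ or $K$, $L$ exchanged.

(ii) We have just seen that $kl$ is not null. The function $\psi_{kl}$ takes the constant value $\psi_{ks}\psi_{sl}$ on $D_{kls}$, and the constant value $\psi_{kt}\psi_{tl}$ on $D_{klt}$. The ratio of these values is
\[
\frac{\psi_{sl}\psi_{lt}}{\psi_{sk}\psi_{kt}}=\frac{\psi_{st}|_{D_{stl}}}{\psi_{st}|_{D_{stk}}},
\]
which is different from $1$ by (a). So $\psi_{kl}$ is not constant, and $l\in J_k$. The remaining claim follows from (a) and (b) for the pair $kl$.
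\end{proof}

\begin{lemma}
\label{lem:Support}
For $s\in S$, the set $P_{st}$ does not depend on $t\in J_s$.
\end{lemma}

\begin{proof}
{\bf Step 1:} We show that
\begin{equation}
\label{eq:Transport}
k\sim s,\quad r\in J_s,\quad k\notin P_{sr}\qquad\Longrightarrow\qquad r\in J_k\quad\text{and}\quad P_{kr}=P_{sr}.
\end{equation}
On $D_{skr}$ we have $v_k\doteq v_s=A_{sr}v_{sr}$. So $Z_k$ contains the divisor of $A_{sr}$ on $D_{skr}$. By~\eqref{eq:Binomial}, the components of this divisor lie on no further component of $D$. Since $s\notin J_k$, it follows that $r\in J_k$.

Next, $\psi_{kr}\doteq\psi_{sr}$ on $D_{skr}$, and this function is not constant. By (a) we get $s\notin P_{kr}$. Comparing the indeterminacy loci by means of (b) gives $P_{kr}=P_{sr}$.

{\bf Step 2:} Let $t,r\in J_s$, and suppose that some $k\in P_{st}$ is not in $P_{sr}$. Name the sides $K$, $L$ of $P_{st}$ so that $k\in K$. By Lemma~\ref{lem:Twins}\,(i) we have $s\sim k\sim t$. We also have $t\notin P_{sr}$, because $t$ is not a twin of $s$. Applying~\eqref{eq:Transport} twice shows that $r\in J_k\cap J_t$ and
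\[
P_{sr}=P_{kr}=P_{tr}.
\]
So every $j\in P_{sr}$ is a twin of $s$, $t$ and $k$. Then $j\in P_{st}$ by Lemma~\ref{lem:Twins}\,(i), and $j\notin L$ by Lemma~\ref{lem:Twins}\,(ii). Hence $P_{sr}\subseteq K$.

Now the elements of $L$ are not in $P_{sr}$ either, and the same argument gives $P_{sr}\subseteq L$. This is absurd. So $P_{st}\subseteq P_{sr}$, and equality follows by symmetry.
\end{proof}

In particular, $a_s:=\deg A_{st}=e(P_{st})/2$ does not depend on $t\in J_s$.

\subsection{End of the proof}
Choose $s\in S$ such that $a=a_s$ is maximal. Fix $t\in J_s$, and fix $k$ and $l$ on opposite sides of $P_{st}$. Put $C=D_{stkl}\subseteq Y_{st}$ and $\pi=\pi_{st}$. If $\det\CE(d_s)=\CO(\delta)$, then $\deg\pi=\delta-a-e_t$.

{\bf Step 1:} {\em We have $\deg\pi<a$.} By~\eqref{eq:Pi}, the divisor of $\pi|_C$ is reduced and consists of components of strata $D_{stklr}$ with $r\notin P_{st}$. Let $p$ be the generic point of such a component. Then $p$ lies on a component of $Z_s$ which is not contained in $Y_{st}$. Since $k$ and $l$ are twins of $s$, they are not in $J_s$. So $r\in J_s$ and $A_{sr}(p)=0$.

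By Lemma~\ref{lem:Support}, $k$ and $l$ belong to $P_{sr}$, and no other element of $P_{sr}$ indexes a component through $p$. As the binomial $A_{sr}$ vanishes at $p$, the indices $k$ and $l$ lie on opposite sides of $P_{sr}$. By Lemma~\ref{lem:Twins}\,(ii), both $r$ and $t$ then lie on the side $T$ of $P_{kl}$ which is opposite to $s$. Hence $\pi|_C$ divides $x_{T\setminus t}$, and
\[
\deg\pi\leq e(T)-e_t=a_k-e_t<a.
\]

{\bf Step 2:} {\em For $r\in J_s\setminus t$, the form $\pi$ vanishes on $Y_{st}\cap D_r$.} We use the standard description of a linked ideal by a determinant. Locally on $D_s$ we have $v_s=A_{st}v+x_tv'$, and therefore
\[
x_t\,[v',v]=[v_s,v]\in\CI(v_s)\subseteq(x_r,A_{sr}).
\]
The form $x_t$ is not a zero divisor on $Y_{sr}$, so $[v',v]\in(x_r,A_{sr})$. Let $\Gamma$ be a component of $Y_{st}\cap D_r$ with its reduced structure. Then $\pi|_\Gamma$ is locally a multiple of $A_{sr}|_\Gamma$. Since $\dim\Gamma\geq1$ and $\deg\pi<a=\deg A_{sr}$, we get $\pi|_\Gamma=0$.

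{\bf Step 3:} {\em The section $v_{st}$ has no zeros.} By Step 2, the nonzero form $\pi|_C$ is divisible by $x_{J_s\setminus t}$. Comparing degrees gives
\begin{equation}
\label{eq:Ineq}
\delta-a\geq e(J_s).
\end{equation}
Let $H=c_1(\CO(1))$, and define $c$ by $c_2(\CE(d_s))\cdot H^{n-2}=c\,H^n$. The degree of $Z_s$ is $c\,e_sH^n$. As $Z_s$ is the reduced union of the $Y_{sr}$, this degree also equals $\sum_{r\in J_s}a\,e_re_sH^n$. So $c=a\,e(J_s)$. Hence the zero scheme of the primitive section $v_{st}$ of $\CE(d_s-a)|_{D_{st}}$ has degree
\[
(c-a\delta+a^2)\,e_se_tH^n=a\big(e(J_s)+a-\delta\big)\,e_se_tH^n.
\]
This is at most zero by~\eqref{eq:Ineq}, so the zero scheme is empty.

By Lemma~\ref{lem:Horrocks}, $\CE$ splits. This contradiction proves Theorem~\ref{thm:Split}.\qed

\subsection{Reflexive sheaves}

\begin{corollary}
\label{coro:Reflexive}
Let $X$ satisfy~\eqref{eq:P} and $\dim X\geq5$. If $\CE=\HM(X,D,h)$ is locally free outside a closed subset of codimension at least six, then $\CE$ splits.
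\end{corollary}

\begin{proof}
If $D=0$, then $\CE=\CO^2$. Otherwise, cut $X$ successively by general members of a very ample linear system until we reach a fivefold $Y$. By Bertini's theorem all these sections are smooth, $D|_Y$ has simple normal crossings, and $\CE$ is locally free along $Y$. The restriction of a reflexive sheaf to a general hyperplane section is reflexive \cite[Corollary 1.1.14]{HL}, and $Y$ satisfies~\eqref{eq:P} by the Grothendieck-Lefschetz theorem. By Lemma~\ref{lem:Incl}, Theorem~\ref{thm:Split} applies to $\CO_Y^2\to\CE|_Y$. So $\CE|_Y$ splits, and $\CE$ splits by Lemma~\ref{lem:Horrocks}.
\end{proof}

\begin{example}
\label{exam:Cone}
On $\PP^n$, $n\geq5$, take the five hyperplanes $x_0=0,\ldots,x_4=0$ with the functions~\eqref{eq:HMh}. Outside the codimension five subspace $x_0=\ldots=x_4=0$, the resulting sheaf is the pullback of the Horrocks-Mumford bundle under the linear projection. So it is locally free there, and it does not split.
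\end{example}

\section{The Horrocks-Mumford bundle}
\label{sec:P4}

\begin{theorem}
\label{thm:P4}
Let $D\leq\partial\PP^4$. The sheaf $\CE=\HM(\PP^4,D,h)$ is locally free and indecomposable if and only if $D=\partial\PP^4$ and $h$ agrees with~\eqref{eq:HMh} after permuting and rescaling the coordinates and applying a common M\"obius transformation. In this case $\CE$ is the pullback of the Horrocks-Mumford bundle under a linear automorphism.
\end{theorem}

Sufficiency and the last statement follow from \cite[Theorem 5.1]{WHM}. For necessity, assume that $\CE$ is locally free and does not split. Then $D\neq0$, and by Lemma~\ref{lem:Incl} we are in situation (II) with $\CF=\CO^2$. So $w_i$ is a pair of forms of degree $b_i=-d_i\geq0$. Let $m=|V|=c_1(\CE)$ and $b=\max_ib_i$, and let $\nu$ be the number of null pairs. For $s\in S$ we have $b_s=b$, and $Z_s$ is nonempty by Lemma~\ref{lem:Horrocks}.

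\subsection{A degree count}

\begin{lemma}
\label{lem:Degree}
For $s\in S$ we have
\[
\deg Z_s=b^2-\sum_{i\in V}(b-b_i)-\nu,
\]
and every component of $Z_s$ is a double stratum.
\end{lemma}

\begin{proof}
For general $\lambda\in\kk^2$, the section $\Phi(\lambda)$ of $\CE$ has no zeros off $D$, and it restricts to $w_i(\lambda)v_i$ on $D_i$. By~\eqref{eq:One}, the greatest common divisor of the entries of $w_i$ is the product of those $x_j$ for which $ij$ is null. The remaining factor $f_i$ of $w_i(\lambda)$ is not divisible by any $x_j$.

The ideal of $\Phi(\lambda)$ contains $\det\Phi$, so it equals $(x_i,f_i)$ at the generic points of $Z(f_i)\subseteq D_i$. If $ij$ is null, then it equals $(x_i,x_j)$ at the generic point of $D_{ij}$, by~\eqref{eq:Null}. Hence
\[
c_2(\CE)=\sum_i\deg f_i+\nu=\sum_ib_i-\nu.
\]
The formula now follows from $\deg Z_s=c_2(\CE(-b))=c_2(\CE)-mb+b^2$.

By Lemma~\ref{lem:Comp} and Proposition~\ref{prop:Base}\,(ii), all components of $Z_s$ are lines. Suppose that $Z_s$ is generically reduced along one of them. The Jacobian of $v_s$ along this line is a nonzero form of degree $m-2b-2$. So $b\leq1$ and $\deg Z_s\leq1$. Then $Z_s$ is a reduced line, and $\CI(v_s)=(x_t,\beta_{st})$ for some $t$. It follows that $\bar v_{st}$ has no zeros on the plane $D_{st}$, contrary to Lemma~\ref{lem:Horrocks}. So every component is a double stratum.
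\end{proof}

\subsection{The pentagon}
Let $s\in S$ and $D_{stl}\subseteq Z_s$. By Proposition~\ref{prop:Double}\,(ii) we have $m=5$. Moreover, the two remaining indices can be named $k$ and $k'$ in such a way that $A_{ts}$ and $A_{ls}$ restrict to nonzero multiples of $x_k$ and $x_{k'}$ on this line. In particular $A_{ts}$ and $A_{ls}$ are linear, and so are $A_{st}$ and $A_{sl}$. Thus $t,l\in S$.

The line $Z(A_{ts})\subseteq D_{st}$ lies in $Z_t$, so it is a stratum by Lemma~\ref{lem:Degree}. The same holds for $Z(A_{ls})$. Altogether,
\begin{equation}
\label{eq:Step}
A_{st}\doteq x_l,\qquad A_{sl}\doteq x_t,\qquad A_{ts}\doteq x_k,\qquad A_{ls}\doteq x_{k'},\qquad D_{tsk}\subseteq Z_t.
\end{equation}

Number the indices by $\Z/5\Z$ so that $(s,t,k,k',l)=(0,1,2,3,4)$. Now apply~\eqref{eq:Step} to $D_{012}\subseteq Z_1$. Since $A_{01}\doteq x_4$, we get $A_{21}\doteq x_3$ and $D_{123}\subseteq Z_2$. Continuing in this way, we find for all $i\in\Z/5\Z$ that
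\[
i\in S,\qquad D_{i-1,i,i+1}\subseteq Z_i,\qquad A_{i\pm1,i}\doteq x_{i\pm2}.
\]
Every pair of indices is contained in one of these triples, so $\nu=0$ by Proposition~\ref{prop:Double}\,(i). Hence $\deg Z_i=b^2$ by Lemma~\ref{lem:Degree}.

By~\eqref{eq:Step}, the pairs $\{t,l\}$ with $D_{itl}\subseteq Z_i$ are mutually disjoint. So $Z_i$ consists of one or two double lines, and $b^2\in\{2,4\}$. Therefore $b=2$, and the second line is $D_{i,i+2,i-2}$. Proposition~\ref{prop:Double}\,(i) now gives
\[
x_i\mid w_{i+2,i-2}\quad\text{for all }i.
\]

We can now read off $w_i$. The restrictions
\[
w_0|_{D_{01}}=A_{10}w_{01}\quad\text{and}\quad w_0|_{D_{04}}=A_{40}w_{04}
\]
are both divisible by $x_2x_3$. As $w_0$ has degree two, it is a combination of $x_2x_3$ and $x_1x_4$ with constant coefficients. In general,
\[
w_i=x_{i+2}x_{i-2}\,c_i+x_{i+1}x_{i-1}\,c_i'\quad\text{with }c_i,c_i'\in\kk^2.
\]
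Since $\nu=0$, the entries of $w_i$ are coprime, so $c_i$ and $c_i'$ are independent. The sections $w_i$ and $w_j$ are proportional on $D_{ij}$. Taking $j=i+1$ shows that all $c_i$ are proportional, and taking $j=i+2$ shows that all $c_i'$ are proportional. By Lemma~\ref{lem:Incl}, a constant change of basis of $\CO^2$ therefore achieves
\[
h_i=\lambda_i\,\frac{x_{i+1}x_{i-1}}{x_{i+2}x_{i-2}}\quad\text{with }\lambda_i\in\kk^*.
\]

It remains to remove the constants. The exponent matrix $u_0$ of~\eqref{eq:HMh} satisfies $u_0^2=5\cdot\mathrm{Id}-\mathbf1\mathbf1^\top$, where $\mathbf1=(1,\ldots,1)^\top$. So its columns together with $\mathbf1$ span $\mathbb Q^5$. Hence the homomorphism of tori
\[
(\kk^*)^5\times\kk^*\to(\kk^*)^5,\qquad(z,\zeta)\mapsto\Big(\zeta\,\frac{z_{i+1}z_{i-1}}{z_{i+2}z_{i-2}}\Big)_{i\in\Z/5\Z},
\]
is surjective. Rescaling the coordinates and multiplying all $h_i$ by one constant thus makes every $\lambda_i$ equal to $1$. This proves Theorem~\ref{thm:P4}.\qed

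\begin{corollary}
\label{coro:Toric}
For $n\geq4$, the sheaf $\HM(\PP^n,u)$ is locally free and indecomposable if and only if $n=4$ and $u$ arises from $u_0$ by a simultaneous permutation of rows and columns. There are twelve such matrices.
\end{corollary}

\begin{proof}
Corollary~\ref{coro:Reflexive} excludes $n\geq5$. For $n=4$ we apply Theorem~\ref{thm:P4}. The fibres of $x_1x_4/(x_2x_3)$ on $D_0$, other than those over $0$ and $\infty$, are smooth quadrics. Since $h_0$ is a Laurent monomial, the M\"obius transformation must preserve $\{0,\infty\}$. So $u=\pm u_0$ up to a permutation, and the permutation $i\mapsto2i$ turns $u_0$ into $-u_0$. Finally, the stabiliser of $u_0$ is the symmetry group of the pentagon, which has index twelve in the symmetric group on five letters.
\end{proof}

\end{document}
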